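# A short proof of the Jones–Rouse density theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jones and Rouse computed the density of primes at which a point on an elliptic curve with surjective $\ell$-adic representation reduces to a point of order prime to $\ell$. We give a short proof of their theorem for all number fields and all primes $\ell$. By a symmetry argument, a random $\ell$-adic lift of an affine permutation of $\mathbb F_\ell^2$ with $f$ fixed points has a fixed point with probability $(\ell-1)f/(\ell f-1)$. The orbit-counting lemma then gives the density. The proof needs no enumeration of matrices, summation of series, cohomology or machine computation.

## 1. Introduction

**Theorem** (Jones and Rouse [JR, Theorem 1.1]). *Let $E$ be an elliptic curve over a number field $F$, let $\alpha\in E(F)$, and let $\ell$ be a prime. Suppose that $\alpha\notin \ell E(F)$ and that the $\ell$-adic Galois representation of $E$ surjects onto $\mathrm{GL}_2(\mathbb Z_\ell)$. If $\ell=2$, suppose also that $\alpha\notin 2E(F(E[4]))$. Then the primes $\mathfrak p$ of $F$ for which $\alpha \bmod \mathfrak p$ has order prime to $\ell$ have natural density, and hence Dirichlet density,*

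$$
\delta_\ell=1-\frac{\ell}{\ell^2-1}+\frac{\ell^2}{(\ell^2-1)(\ell^3-1)}
=\frac{\ell^5-\ell^4-\ell^3+\ell+1}{\ell^5-\ell^3-\ell^2+1}.
$$

### Previous proofs

The Galois group acts on the $\ell$-power division points of $\alpha$ through affine maps of $\mathbb Z_\ell^2$. Chebotarev's theorem reduces the problem to two tasks.

The first is to show that every invertible affine map occurs. Jones and Rouse use induction on the level and inflation–restriction sequences. For $\ell=2$ they use Frattini subgroups and a computed list of the maximal subgroups of $\mathrm{GL}_2(\mathbb Z/8\mathbb Z)$ [JR, 3.3–3.7, 5.1, 5.2]. Cerchia and Rouse [CR] bound the index of the image using Sah's lemma. Their method handles odd $\ell$ quickly, but for $\ell=2$ it gives only index at most $4$. Block Gorman et al. [BG] classify the possible images for $\ell=2$ with the help of Magma. They also show that the density can be $179/336$ instead of $\delta_2=11/21$ if the extra hypothesis is dropped.

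The second task is to find the proportion of affine maps that have a fixed point. Jones and Rouse express it as an integral over $\mathrm{GL}_2(\mathbb Z_\ell)$. For each $n$ they count the matrices $M$ modulo $\ell^n$ according to the valuation of $\det(M-I)$, and they sum the resulting series [JR, Theorems 3.8 and 5.5]. The count rests on a four-case lemma and two further computations, whose details are omitted. Lombardo and Perucca give a general theory that also covers non-surjective representations. From it one recovers $\delta_\ell$ by summing a double series [LP2, Theorem 1; LP1, Theorem 2], whose terms are found by counting lifts of matrices from each level to the next.

### What is new

The theorem and the overall framework are due to Jones and Rouse. This paper simplifies both tasks.

* Lemma 2 replaces the integral, the counts and the series by one symmetry argument. Three applications of the orbit-counting lemma then give the three terms of $\delta_\ell$ (Lemma 3).
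* In Lemma 1, the subgroup computation at $\ell=2$ is replaced by a few lines about elementary matrices.

Some ingredients are familiar. The first paragraph of the proof of Lemma 1 is a standard step in Kummer theory, and the odd case is the idea behind Sah's lemma; both appear in [CR]. Lemma 2 adapts the folklore fact that the kernel of a Haar-random matrix is uniformly distributed. Its unconditioned counterpart is the known mean absolute value of a random $\ell$-adic determinant (see [E]). Lemma 3 is a linear analogue of inclusion–exclusion for derangements (compare [Sp]). Section 4 is the approximation argument of [JR, Theorem 3.2] in shortened form. No result of these papers is assumed.

### Facts used

Apart from linear algebra, Galois theory and elementary probability, we use the following.

1. **Chebotarev's theorem.** In a finite Galois extension of number fields with group $G$, the primes whose Frobenius lies in a conjugation-invariant set $C$ have natural density $|C|/|G|$.
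2. **Torsion and reduction** [Si, Chapters III and VII]. Over an algebraically closed field of characteristic different from $\ell$, multiplication by $\ell$ on an elliptic curve is surjective, and $E[\ell^n]\cong(\mathbb Z/\ell^n\mathbb Z)^2$. At a prime of good reduction not dividing $\ell$, reduction is a homomorphism that is injective on $E[\ell^n]$.
3. **Orbit counting.** If a finite group acts transitively on a nonempty set, its elements have on average one fixed point.

## 2. The Galois group

Let $A=\mathrm{AGL}_2(\mathbb Z_\ell)$ be the group of maps $x\mapsto Mx+v$ with $M\in \mathrm{GL}_2(\mathbb Z_\ell)$ and $v\in\mathbb Z_\ell^2$.

Choose a basis of the Tate module $\varprojlim E[\ell^n]\cong\mathbb Z_\ell^2$. Choose points $\beta_n\in E(\overline F)$ with $\beta_0=\alpha$ and $\ell\beta_{n+1}=\beta_n$. These choices identify

$$
U_n=\{\gamma\in E(\overline F):\ell^n\gamma=\alpha\}=\beta_n+E[\ell^n]
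$$

with $(\mathbb Z/\ell^n\mathbb Z)^2$. For $\sigma\in\mathrm{Gal}(\overline F/F)$, let $M_\sigma$ be its matrix on the Tate module, and put $v_\sigma=(\sigma\beta_n-\beta_n)_n\in\mathbb Z_\ell^2$. Then $\sigma$ acts on every $U_n$ by $x\mapsto M_\sigma x+v_\sigma$. This defines a continuous homomorphism

$$
\omega:\mathrm{Gal}(\overline F/F)\longrightarrow A .
$$

**Lemma 1.** *Under the hypotheses of the theorem, $\omega$ is surjective.*

*Proof.* Let $W\subseteq\mathbb Z_\ell^2$ be the group of translations in the image. Every linear part occurs, so it suffices to show that $W=\mathbb Z_\ell^2$. By conjugation, $W$ is stable under $\mathrm{GL}_2(\mathbb Z_\ell)$. The vectors outside $\ell\mathbb Z_\ell^2$ form a single orbit and generate $\mathbb Z_\ell^2$. So we need only rule out $W\subseteq\ell\mathbb Z_\ell^2$.

Suppose that $W\subseteq\ell\mathbb Z_\ell^2$. Then every $\sigma$ with $M_\sigma=I$ acts trivially on $U_1=\mathbb F_\ell^2$. The Galois action on $U_1$ therefore factors through an action of $\mathrm{GL}_2(\mathbb Z_\ell)$, in which $M$ acts as an affine map with linear part $M \bmod \ell$.

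*Let $\ell$ be odd.* The matrix $-I$ acts as $x\mapsto -x+c$ for some $c$, so it has exactly one fixed point. Since $-I$ is central, the whole group fixes that point. Thus $U_1$ contains an $F$-rational point, contradicting $\alpha\notin\ell E(F)$.

*Let $\ell=2$.* A matrix congruent to $I$ modulo $2$ acts as a translation of $\mathbb F_2^2$, so its square acts trivially. Put

$$
u(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad
u'(t)=\begin{pmatrix}1&0\\t&1\end{pmatrix}.
$$

Then $u(4t)=u(2t)^2$ and $u'(4t)=u'(2t)^2$ act trivially for all $t\in\mathbb Z_2$.

Next let $D=\mathrm{diag}(r,s)$ with $r\equiv s\equiv1 \pmod 4$. It acts as translation by some vector $y$. Since $r/s\equiv 1\pmod 4$, the conjugates $Du(1)D^{-1}=u(r/s)$ and $Du'(1)D^{-1}=u'(s/r)$ act just as $u(1)$ and $u'(1)$ do. So translation by $y$ commutes with the actions of $u(1)$ and $u'(1)$. This means that $y$ is fixed by both of their linear parts, which forces $y=0$.

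Finally, every matrix congruent to $I$ modulo $4$ is a product of matrices of these three kinds:

$$
\begin{pmatrix}a&b\\c&d\end{pmatrix}
=u'(c/a)\;\mathrm{diag}(a,\,d-bc/a)\;u(b/a).
$$

Hence every $\sigma$ acting trivially on $E[4]$ acts trivially on $U_1$. This contradicts $\alpha\notin2E(F(E[4]))$. ∎

## 3. The probability of a fixed point

Let $\mu$ be the Haar probability measure on $A$, and let $g:x\mapsto Mx+v$ be a random element. Concretely, its reduction $\bar g$ is uniform in $\mathrm{AGL}_2(\mathbb F_\ell)$. Given $\bar g$, the six entries of $M$ and $v$ are independent and uniform in their residue classes modulo $\ell$. In particular,

$$
\det(M-I)\neq0\quad\text{almost surely.}\tag{1}
$$

Indeed, $M_{22}\ne1$ almost surely, and then, given the other entries, at most one value of $M_{11}$ makes this determinant vanish.

**Lemma 2.** *Suppose that $\bar g$ is given and has exactly $f$ fixed points in $\mathbb F_\ell^2$. Then $g$ has a fixed point in $\mathbb Z_\ell^2$ with conditional probability*

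$$
\frac{(\ell-1)f}{\ell f-1}.
$$

*Proof.* This is clear if $f=0$, so let $f>0$. Form the $2\times3$ matrix $B=(M-I\mid v)$. It is a uniformly random lift of a fixed matrix $\bar B$ over $\mathbb F_\ell$, and

$$
g(x)=x\iff B\begin{pmatrix}x\\1\end{pmatrix}=0 .
$$

Let $K=\ker\bar B\subseteq\mathbb F_\ell^3$. Exactly $f$ vectors of $K$ have last coordinate $1$, so $|K|=\ell f$. Hence $K$ contains $(\ell f-1)/(\ell-1)$ lines through the origin. Exactly $f$ of these contain a vector with last coordinate $1$; call them *good*.

By (1), $B$ almost surely has rank $2$. Then $Bw=0$ has a solution $w\in\mathbb Z_\ell^3\setminus\ell\mathbb Z_\ell^3$, unique up to a unit factor. The reduction of $w$ spans a line $L(B)\subseteq K$. The map $g$ has a fixed point if and only if the last coordinate of $w$ is a unit, that is, if and only if $L(B)$ is good. It remains to show that $L(B)$ is uniformly distributed among the lines of $K$.

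Let $L$ and $L'$ be two such lines. Choose an automorphism of $K$ taking $L'$ to $L$, and extend it by the identity on a complement of $K$. This gives $h\in\mathrm{GL}_3(\mathbb F_\ell)$ with $\bar Bh=\bar B$. Lift $h$ to $H\in\mathrm{GL}_3(\mathbb Z_\ell)$. The map $B\mapsto BH$ permutes the lifts of $\bar B$ modulo every $\ell^n$, so it preserves the distribution of $B$. Since $L(BH)=h^{-1}L(B)$, the lines $L$ and $L'$ are equally likely. ∎

For $\ell=2$ the density can now be read off. The group $\mathrm{AGL}_2(\mathbb F_2)$ is the symmetric group on four points. It has eight elements with $f=1$, six with $f=2$, and one with $f=4$. The probability of a fixed point is therefore

$$
\frac1{24}\Bigl(8\cdot1+6\cdot\frac23+\frac47\Bigr)=\frac{11}{21}.
$$

In general, orbit counting makes even this enumeration unnecessary.

**Lemma 3.** *The set $S\subseteq A$ of maps with a fixed point in $\mathbb Z_\ell^2$ has measure $\delta_\ell$.*

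*Proof.* The fixed set of $\bar g$ is empty, a point, an affine line or the plane. So $f\in\{0,1,\ell,\ell^2\}$. For these four values,

$$
\frac{(\ell-1)f}{\ell f-1}
=f-\frac{\ell}{\ell^2-1}\,f(f-1)
+\frac{\ell^2}{(\ell^2-1)(\ell^3-1)}\,f(f-1)(f-\ell).\tag{2}
$$

This is obvious for $f=0$ and $f=1$. For $f=\ell$ and $f=\ell^2$, after division by $f$, it reads

$$
\frac1{\ell+1}=1-\frac{\ell}{\ell+1}
\qquad\text{and}\qquad
\frac1{\ell^2+\ell+1}=1-\ell+\frac{\ell^3}{\ell^2+\ell+1}.
$$

The numbers $f$, $f(f-1)$ and $f(f-1)(f-\ell)$ count, respectively, the points, the ordered pairs of distinct points, and the ordered non-collinear triples fixed by $\bar g$. The group $\mathrm{AGL}_2(\mathbb F_\ell)$ is transitive on each of these three kinds of object, so each number has mean $1$. By Lemma 2, averaging (2) over $\bar g$ gives

$$
\mu(S)=1-\frac{\ell}{\ell^2-1}+\frac{\ell^2}{(\ell^2-1)(\ell^3-1)}=\delta_\ell.\qquad ∎
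$$

## 4. Proof of the theorem

Let $S_n\subseteq A$ be the set of maps with a fixed point modulo $\ell^n$. By compactness of $\mathbb Z_\ell^2$, we have $S=\bigcap_nS_n$.

Discard the finitely many primes that divide $\ell$ or are of bad reduction. Let $\mathfrak p$ be any other prime, with residue field $k$, and write $\tilde E$ and $\tilde\alpha$ for the reductions. Choose a prime of $\overline F$ above $\mathfrak p$ and a Frobenius element $\sigma_{\mathfrak p}$ at it.

Reduction is injective on $E[\ell^n]$, and hence on its coset $U_n$. It therefore maps $U_n$ bijectively onto the $\ell^{2n}$ solutions of $\ell^n\gamma=\tilde\alpha$ in $\tilde E(\bar k)$. Under this bijection $\sigma_{\mathfrak p}$ acts as the Frobenius of $k$. Thus $\omega(\sigma_{\mathfrak p})\in S_n$ if and only if $\tilde\alpha\in\ell^n\tilde E(k)$. An element of a finite abelian group has order prime to $\ell$ exactly when it is divisible by every power of $\ell$. Consequently

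$$
\tilde\alpha\text{ has order prime to }\ell\iff\omega(\sigma_{\mathfrak p})\in S.\tag{3}
$$

To apply Chebotarev's theorem, we approximate $S$ from both sides. Let $R_n\subseteq A$ be the set where $\det(M-I)\equiv0\pmod{\ell^n}$. Outside $R_n$, Cramer's rule gives $\ell^n\mathbb Z_\ell^2\subseteq(M-I)\mathbb Z_\ell^2$. There the equation $(M-I)x=-v$ is solvable as soon as it is solvable modulo $\ell^n$. Hence

$$
S_n\setminus R_n\subseteq S\subseteq S_n.\tag{4}
$$

The two outer sets are conjugation-invariant and are defined modulo $\ell^n$. By Lemma 1, the extension $F(U_n)/F$ has Galois group $\mathrm{AGL}_2(\mathbb Z/\ell^n\mathbb Z)$. Chebotarev's theorem now shows that the lower and upper natural densities of the primes satisfying (3) both lie in the interval

$$
\bigl[\mu(S_n\setminus R_n),\ \mu(S_n)\bigr].
$$

By (4) this interval contains $\mu(S)$, and its length is at most $\mu(R_n)$. The sets $R_n$ decrease to the set where $\det(M-I)=0$, so $\mu(R_n)\to0$ by (1). The density therefore exists and equals $\mu(S)$, which is $\delta_\ell$ by Lemma 3. ∎
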